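\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Representations that admit wavelets]{The representations of the Baumslag Solitar group that admit wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

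\begin{abstract}
We determine all unitary representations of the group
$$BS(1,N)=\langle u,t\,|\,utu^{-1}=t^N\rangle$$
that have an orthonormal wavelet, together with the possible numbers of generators. No multiresolution is assumed, and the answer is the same for wavelet frames. We also characterize the measures on the solenoid that come from low-pass filters. As an application, the representation on the enlarged Cantor set has no single wavelet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}

Fix an integer $N\geq2$. The classical wavelet bases of $L^2(\br)$ are generated by the translation $Tf(x)=f(x-1)$ and the dilation $Uf(x)=N^{-1/2}f(x/N)$. These operators satisfy $UTU^{-1}=T^N$, so wavelets can be defined for any unitary representation $\pi$ of $BS(1,N)=\bz[1/N]\rtimes\bz$ on a separable Hilbert space $H$. We write $U=\pi(u)$, $T=\pi(t)$ and $T_{k/N^n}=U^{-n}T^kU^n$.

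Vectors $\psi_1,\dots,\psi_p\in H$ form a \emph{wavelet frame} if there are constants $0<\alpha\leq\beta<\infty$ with
\begin{equation}\label{frame}
\alpha\|f\|^2\leq\sum_{i=1}^p\sum_{j,k\in\bz}|\ip{f}{U^jT^k\psi_i}|^2\leq\beta\|f\|^2,\quad(f\in H).
\end{equation}
They form an \emph{orthonormal wavelet} if the vectors $U^jT^k\psi_i$ are an orthonormal basis. Besides $L^2(\br)$, orthonormal wavelets are known to exist on twisted sums of copies of $L^2(\br)$ \cite{BDP} and on spaces built from Hausdorff measures \cite{DJ}.

Let $\mu$ be the normalized Lebesgue measure on $\bt$, let $\sigma(x)=x^N$, and put
$$Rg(x)=\frac1N\sum_{y^N=x}g(y).$$
The map $\sigma$ is exact, that is, $R^ng\to\int g\,d\mu$ in $L^1(\bt)$. Hence all its powers are ergodic, and $\mu(\sigma^nY)\to1$ whenever $\mu(Y)>0$. The dual group of $\bz[1/N]$ is the solenoid
$$\SN=\{z=(z_n)_{n\in\bz}\in\bt^{\bz}\,|\,z_{n+1}^N=z_n\},$$
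with Haar measure $\mu_{\SN}$, projections $p_n(z)=z_n$ and shift $(Sz)_n=z_{n-1}$.

The restriction of $\pi$ to $\bz[1/N]$ has a spectral measure $E$ on $\SN$. We identify a bounded Borel function $g$ with the operator $\int g\,dE$. Thus
$$T=z_0,\qquad UgU^{-1}=g\circ S,\qquad U^{-n}b(T)U^n=b(z_n).$$
For $f\in H$ let $\nu_f=\ip{E(\cdot)f}{f}$. The \emph{spectral type} of $\pi$ is a finite measure $\nu$ with the same null sets as $E$, and $\kappa:\SN\to\{1,2,\dots,\infty\}$ denotes the \emph{multiplicity function} of $E$. The measure $\nu$ is quasi-invariant and $\kappa$ is invariant under $S$.

Suppose that $T$ has absolutely continuous spectrum. Then each $z_n$ has an absolutely continuous law under $\nu$. We can write $H=\int_\bt^\oplus H(x)\,d\mu(x)$, with $T$ acting as multiplication by $x$. The \emph{correlation functions} $h_{f,g}(x)=\ip{f(x)}{g(x)}$ and $h_f=h_{f,f}$ satisfy
\begin{equation}\label{corr}
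Rh_{Uf,Ug}=h_{f,g},
\end{equation}
and $h_{U^nf}$ is the density of the law of $z_n$ under $\nu_f$.

A closed subspace $V$ invariant under $T^{\pm1}$ will be called a \emph{module}. Its \emph{dimension function} is $D_V(x)=\dim V(x)$. A \emph{basis} of $V$ is a sequence $(\varphi_a)_{a\geq1}$ in $V$ such that $(\varphi_a(x))_{a\leq D_V(x)}$ is an orthonormal basis of $V(x)$ and $\varphi_a(x)=0$ for $a>D_V(x)$. An operator $X$ commuting with $T$ is a field of operators $X(x)$, and it has the trace $\tau(X)=\int\tr X(x)\,d\mu(x)$ when $X\geq0$. Since $U$ intertwines $T$ and $T^N$, it identifies $H(x)$ with $\bigoplus_{y^N=x}H(y)$, and $(U^{-1}XU)(x)$ with $\bigoplus_{y^N=x}X(y)$. Therefore
\begin{equation}\label{scale}
D_{U^{-1}V}=NRD_V,\qquad\tau(U^{-1}XU)=N\tau(X).
\end{equation}

A \emph{QMF filter} is a function $m_0\in L^\infty(\bt)$ with $R|m_0|^2=1$. It is \emph{non-singular} if $m_0\neq0$ a.e. We call $\pi$ a \emph{wavelet representation} of $m_0$ if it has a cyclic vector $\varphi$ whose translates $T^k\varphi$ are orthonormal and which satisfies $U\varphi=m_0(T)\varphi$. Our starting point is the central theorem of Dutkay's paper \cite{Dut}.

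\begin{theorem}\label{dut}\cite[Theorem 4.3]{Dut}
Let $m_0$ be a non-singular QMF filter. Let $\nu_{m_0}$ be the measure on $\SN$ under which $z_0$ has law $\mu$ and $(z_n)_{n\geq0}$ is the Markov chain that moves from $x$ to a root $y$ of $y^N=x$ with probability $|m_0(y)|^2/N$. The wavelet representation of $m_0$ acts on $L^2(\nu_{m_0})$ by
$$T\xi=z_0\xi,\qquad U\xi=m_0(z_0)\,\xi\circ S,\qquad\varphi=1.$$
\end{theorem}

Dutkay and Silvestrov \cite{DS} proved that this representation is reducible when $|m_0|\not\equiv1$ and $\log|m_0|\in L^1$. Under the same hypotheses, Dutkay, Jorgensen and Silvestrov \cite{DJS} found a fundamental domain for $S$ and gave the decomposition into irreducibles. Multiresolutions with matrix filters were constructed and classified in \cite{BLMPR,BFMP1,BFMP2}. In \cite{DHPS} it was shown, for $N=2$, that a Parseval wavelet dilates to an orthonormal wavelet in a larger representation. Baggett, Merrill, Packer and Ramsay \cite{BMPR} proved that the fractal spaces carry no analogue of wavelet sets, and left open whether they have a single wavelet.

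All these results start from a given filter or wavelet. Here we start from an arbitrary representation and decide whether it has one.

In section \ref{rep} we show that every wavelet frame produces a module with integrable dimension function which plays the role of the scaling space $V_0$. Finiteness of the dimension function is usually a hypothesis in the abstract theory. We prove it by a determinant inequality (lemma \ref{tail}).

In section \ref{classes} we introduce two classes of representations. The first consists of the representations $\pi_A$ given by a $d\times d$ unitary matrix function $A$. The second consists of the \emph{transient} representations $\rho$. These are characterized by the convergence of the series $\sum_n1/h_n(z_n)$, where $h_n$ is the density of the law of $z_n$ under the spectral type. To a transient representation we attach a number $w(\rho)$ which depends only on $\nu$ and $\kappa$.

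Section \ref{wav} contains the main result, theorem \ref{main}. A representation has an orthonormal wavelet with $p$ generators if and only if it has a wavelet frame with $p$ generators, and this happens if and only if it is of the form $\pi_A\oplus\rho$, where $U$ has no eigenvector and
$$p\geq(N-1)d+w(\rho).$$
Theorem \ref{filters} is the converse of theorem \ref{dut}: the filters with $|m_0|\not\equiv1$ give exactly the transient representations of multiplicity one.

In section \ref{ex} we compute examples. The question from \cite{BMPR} gets a negative answer for the Cantor set, and for the other self-similar digit sets on the line (corollary \ref{cantor}). Higher dimensions are not treated here. We also exhibit representations that have a decomposition as in \cite{DJS} but no wavelets.

\section{Restrictions imposed by a wavelet frame}\label{rep}

In this section $\psi_1,\dots,\psi_p$ is a wavelet frame with bounds $\alpha,\beta$. Note that $\|\psi_i\|^2\leq\beta$. Define
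$$\Theta_jf=\sum_{i=1}^p\sum_{k\in\bz}\ip{f}{U^jT^k\psi_i}U^jT^k\psi_i,\quad(j\in\bz).$$
Then $\Theta_j=U^j\Theta_0U^{-j}$ and $\alpha\leq\sum_j\Theta_j\leq\beta$. For $j\leq0$, $\Theta_j$ commutes with $T$.

\begin{lemma}\label{ac}
The spectrum of $T$ is absolutely continuous, and $U$ has no eigenvector.
\end{lemma}

\begin{proof}
The sequence $\ip{\psi_i}{T^k\psi_i}$ is square summable, so $\psi_i$ lies in the absolutely continuous subspace of $T$. This subspace is the same for $T$ and for $T^N$, so it is invariant under $U^{\pm1}$. It contains the whole frame and is therefore $H$.

If $Uf=\lambda f$, then $\ip{\Theta_jf}{f}$ does not depend on $j$, and \eqref{frame} forces $f=0$.
\end{proof}

The operators $\Theta_j$ with $j\geq1$ do not commute with $T$. We will average them over the translations, as in the passage from affine to quasi-affine systems in $L^2(\br)$ \cite{RS,CSS}. For this we must know that a typical translate of a vector has little weight at very coarse scales. This does not follow from \eqref{frame} alone. For instance, when $N\geq3$, $\bz$ is a disjoint union of residue classes modulo $N,N^2,\dots$, although their densities add up to less than $1$ (see \cite{BR}). The next lemma uses the dilation structure to exclude such behavior. Its proof is modeled on the Rokhlin--Sinai entropy argument for Pinsker's formula, with the logarithm of a Gram determinant in place of entropy.

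\begin{lemma}\label{tail}
If $h_f\leq1$ and $r\geq1$, then
$$\sum_{l=0}^{N^r-1}\sum_{j\geq r}\ip{\Theta_jT^{-l}f}{T^{-l}f}\leq2(1+\beta)\bigl(1+rp\log(1+\beta)\bigr).$$
\end{lemma}

\begin{proof}
For a finite interval $I$ of integers let $G_I(x)$ be the Gram matrix of the vectors $(U^j\psi_i)(x)$, $j\in I$, $i\leq p$. Thus
$$\Bigl\|\sum_{j,i}c_{j,i}(U^j\psi_i)(x)\Bigr\|^2=c^*G_I(x)c.$$
Put $\Lambda(I)=\int\log\det(1+G_I)\,d\mu$. By the inequalities of Hadamard and Jensen, $\Lambda(I)\leq|I|\,p\log(1+\beta)$. The function $\Lambda$ increases with $I$, because Schur complements in $1+G_I$ are at least $1$. It is subadditive on disjoint intervals, by Fischer's inequality.

Let $\be g=(R^rg)\circ\sigma^r$ be the conditional expectation onto the functions of $x^{N^r}$. Fix $b\geq r$ and put
$$G=G_{[r,b]},\qquad M=1+\be G,\qquad X=M^{-1/2}(1+G)M^{-1/2}.$$
By \eqref{corr}, $\be G=G_{[0,b-r]}\circ\sigma^r$. Hence
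\begin{align*}
-\int\log\det X\,d\mu&=\Lambda([0,b-r])-\Lambda([r,b])\leq\Lambda([0,b])-\Lambda([r,b])\\
&\leq\Lambda([0,r-1])\leq rp\log(1+\beta).
\end{align*}
Since $\be X=1$, the left side equals $\int\tr(X-1-\log X)\,d\mu$. For $t>0$ we have $t-1-\log t\geq0$ and $t\leq2+2(t-1-\log t)$. It follows that
\begin{equation}\label{normX}
\int\|X\|\,d\mu\leq2+2rp\log(1+\beta).
\end{equation}

For $0\leq l<N^r$, $r\leq j\leq b$ and $i\leq p$ define
$$c^l_{j,i}(x)=\sum_{k\in\bz}\ip{T^{-l}f}{U^jT^k\psi_i}\,x^{N^jk},\qquad v_l=\sum_{j=r}^b\Theta_jT^{-l}f.$$
The vector $c^l=(c^l_{j,i})$ is a function of $x^{N^r}$. Since $U^jT^k=T^{N^jk}U^j$, we have $v_l(x)=\sum_{j,i}c^l_{j,i}(x)(U^j\psi_i)(x)$. The upper frame bound gives $\|v_l\|^2\leq\beta\int|c^l|^2d\mu$. We have to estimate
$$s:=\sum_l\ip{v_l}{T^{-l}f}=\sum_l\int|c^l|^2\,d\mu.$$

Let $v=\sum_lT^lv_l$ and $c=\sum_lx^lc^l$. Then $s=\ip vf$, and
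$$\|v(x)\|^2=c^*Gc\leq\|X\|\,c^*Mc.$$
Both $M$ and the $c^l$ are functions of $x^{N^r}$, and $\be x^{l-l'}=0$ for $l\neq l'$. Therefore
$$\int c^*Mc\,d\mu=\sum_l\int(c^l)^*Mc^l\,d\mu=\sum_l\int(c^l)^*(1+G)c^l\,d\mu\leq(1+\beta)s.$$
As $\|f(x)\|\leq1$, the Cauchy--Schwarz inequality gives
$$s\leq\int\|v(x)\|\,d\mu\leq\Bigl(\int\|X\|\,d\mu\Bigr)^{1/2}\bigl((1+\beta)s\bigr)^{1/2}.$$
Now use \eqref{normX} and let $b\to\infty$.
\end{proof}

\begin{proposition}\label{proj}
Let $Q=\sum_{j\leq0}\Theta_j$, and let $P$ be the spectral projection of $Q$ for the interval $[0,\alpha/2]$. Let $D$ be the dimension function of the module $PH$.
\begin{enumerate}
\item $\int D\,d\mu<\infty$.
\item $NRD\leq D+p$ a.e.
\item For $f\in H$ put
$$\eta_n(x)=\frac{\|(1-P(x))(U^nf)(x)\|}{\|(U^nf)(x)\|},\quad(0/0:=0).$$
Then $\eta_n(z_n)\to0$ for $\nu_f$-a.e.\ $z$. In particular $\|PU^nf\|\to\|f\|$.
\end{enumerate}
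\end{proposition}

\begin{proof}
(i) Let $f\in PH$ with $h_f\leq1$. Each $T^{-l}f$ is in $PH$, so
$$\frac\alpha2\|f\|^2\leq\sum_{j\geq1}\ip{\Theta_jT^{-l}f}{T^{-l}f}.$$
Average this over $0\leq l<N^r$. A term with $j<r$ becomes
$$N^{-j}\sum_i\sum_k|\ip f{T^kU^j\psi_i}|^2=N^{-j}\sum_i\int|h_{f,U^j\psi_i}|^2\,d\mu.$$
By lemma \ref{tail}, the terms with $j\geq r$ contribute $O(rN^{-r})$ in total. Letting $r\to\infty$ we get
$$\frac\alpha2\|f\|^2\leq\sum_{j\geq1}N^{-j}\sum_i\int|h_{f,U^j\psi_i}|^2\,d\mu.$$
Sum over a basis of $PH$ and use Bessel's inequality in each fiber. This gives $\frac\alpha2\int D\,d\mu\leq p\beta/(N-1)$.

(ii) We have $Q=U^{-1}QU+\Theta_0$, and $\Theta_0(x)$ has rank at most $p$. By \eqref{scale}, the spectral subspace of $(U^{-1}QU)(x)$ for $[0,\alpha/2]$ has dimension $NRD(x)$. Its intersection with $\ker\Theta_0(x)$ has dimension at least $NRD(x)-p$. On this intersection $\ip{Q(x)v}v\leq\frac\alpha2\|v\|^2$, so $P(x)$ is injective on it.

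(iii) Let $u_n=U^nf$ and
$$Y_n(z)=\frac{\ip{Q(z_n)u_n(z_n)}{u_n(z_n)}}{\|u_n(z_n)\|^2}.$$
The operators $Q_n=U^{-n}QU^n=\sum_{j\leq-n}\Theta_j$ decrease strongly to $0$. For a bounded $b\geq0$,
$$\int b(z_n)Y_n\,d\nu_f=\ip{b(T)Qu_n}{u_n}=\ip{b(z_n)Q_nf}f.$$
The function $b(z_n)$ is also a function of $z_{n+1}$, and it commutes with $Q_n$ and $Q_{n+1}$. Hence $\int b(z_n)Y_{n+1}\,d\nu_f\leq\int b(z_n)Y_n\,d\nu_f$. So $(Y_n)$ is a nonnegative supermartingale whose integrals tend to $0$, and $Y_n\to0$ a.e. Finally $1-P\leq\frac2\alpha Q$ gives $\eta_n(z_n)^2\leq\frac2\alpha Y_n$, and $\|(1-P)U^nf\|^2=\int\eta_n(z_n)^2\,d\nu_f$.
\end{proof}

\begin{remark}
For an orthonormal wavelet, $PH$ is the space $V_0$ spanned by the $U^jT^k\psi_i$ with $j\geq1$, and (ii) is the consistency equation $NRD=D+p$ of \cite{BMM}. This equation also has the solution $D\equiv\infty$. Part (i) shows that this solution never occurs: $\int D\,d\mu=p/(N-1)$ in every representation.
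\end{remark}

\section{Two classes of representations}\label{classes}

\begin{definition}
Let $0\leq d<\infty$ and let $A$ be a measurable map from $\bt$ to the $d\times d$ unitary matrices. The representation $\pi_A$ acts on $L^2(\SN,\mu_{\SN};\bc^d)$ by
$$T\xi(z)=z_0\xi(z),\qquad U\xi(z)=A(z_0)\xi(Sz).$$
\end{definition}

\begin{definition}
Let $\nu$ be a finite measure on $\SN$ under which $z_0$ has an absolutely continuous law. We say that $\nu$ \emph{avoids} a Borel set $C\subset\bt$ if, for $\nu$-a.e.\ $z$, there are only finitely many $n\geq0$ with $z_n\in C$. We call $\nu$ \emph{transient} if it avoids some set of positive Lebesgue measure. A representation is \emph{transient} if its spectral type is.
\end{definition}

As in \cite{DJS}, an avoided set gives a fundamental domain. For $\mu(C)>0$ put
\begin{equation}\label{domain}
\begin{aligned}
F(C)&=\{z\,|\,z_{-1}\in C,\ z_n\notin C\text{ for all }n\geq0\},\\
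B_j(C)&=\{x\,|\,x,\sigma x,\dots,\sigma^jx\notin C,\ \sigma^{j+1}x\in C\},\quad(j\geq0).
\end{aligned}
\end{equation}
The sets $S^jF(C)$, $j\in\bz$, are disjoint. If $\nu$ avoids $C$, they cover $\nu$-almost all of $\SN$, because $z_{-n}=\sigma^nz_0$ visits $C$ by ergodicity. We will also use that the $B_j(C)$ are disjoint subsets of $\bt\setminus C$, and that $p_j(F(C))\subset B_j(C)$.

For a transient representation we get $H=\bigoplus_jU^jE(F(C))H$. Hence it is determined, up to equivalence, by $\kappa$ and the measure class of $\nu$.

\begin{proposition}\label{crit}
Let $\nu$ be a finite measure on $\SN$ under which $z_0$ has an absolutely continuous law, and let $h_n$ be the density of the law of $z_n$. The following are equivalent:
\begin{enumerate}
\item $\nu$ is transient;
\item $\nu$ is carried by countably many Borel sets $K$ with $\sum_{n\geq0}\mu(p_nK)<\infty$;
\item $\nu$ is carried by countably many Borel sets $K$ with $\mu(\limsup_np_nK)=0$;
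\item $\displaystyle\sum_{n\geq0}\frac1{h_n(z_n)}<\infty$ for $\nu$-a.e.\ $z$.
\end{enumerate}
In particular, a transient measure is singular with respect to $\mu_{\SN}$.
\end{proposition}

\begin{proof}
The sets $p_nK$ are analytic, hence measurable. If $\nu$ avoids $C$, take the sets $K=S^jF(C)$. For $n\geq j$ we have $p_nK\subset B_{n-j}(C)$, so (i) implies (ii). Borel--Cantelli gives (iii) from (ii).

Assume (iii), with sets $K_1,K_2,\dots$. Choose $n_r$ such that $\bigcup_{n\geq n_r}p_nK_r$ has measure less than $2^{-r-1}$. The complement of the union of these sets contains a Borel set of positive measure, and $\nu$ avoids it. This proves (i).

Since $\int_Kh_n(z_n)^{-1}\,d\nu\leq\mu(p_nK)$, (ii) implies (iv). Conversely, for $M\geq1$ let
$$K=\Bigl\{z\,\Big|\,\sum_{n\geq0}h_n(z_n)^{-1}\leq M\Bigr\},\qquad Z_n=\Bigl\{x\,\Big|\,\sum_{r=0}^nh_r(\sigma^{n-r}x)^{-1}\leq M\Bigr\}.$$
Then $p_nK\subset Z_n$, and $h_n>0$ on $Z_n$. Therefore
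$$\sum_n\mu(Z_n)=\int\sum_n\frac{1_{Z_n}(z_n)}{h_n(z_n)}\,d\nu\leq M\nu(\SN).$$
So (iv) implies (ii). The last statement follows from $\mu_{\SN}(K)\leq\mu(p_nK)$.
\end{proof}

\begin{definition}\label{width}
Let $\rho$ be a transient representation with spectral type $\nu$ and multiplicity $\kappa$. Its \emph{width} $w(\rho)$ is the least integer $q\geq0$ for which there is an integrable function $D:\bt\to\{0,1,2,\dots\}$ with
\begin{equation}\label{wcond}
\sum_{y^N=x}D(y)\leq D(x)+q\quad\mu\text{-a.e.},\qquad\liminf_{n\to\infty}D(z_n)\geq\kappa(z)\quad\nu\text{-a.e.}
\end{equation}
If there is no such $q$, then $w(\rho)=\infty$.
\end{definition}

These conditions are patterned on those satisfied by dimension functions of wavelets in $L^2(\br)$ \cite{BMM,BRS}. Integrating the first one gives $(N-1)\int D\,d\mu\leq q$, so $w(\rho)=0$ only for the zero representation. Taking $D$ constant we see that
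\begin{equation}\label{wbound}
w(\rho)\leq(N-1)\operatorname*{ess\,sup}\kappa.
\end{equation}

For any representation, write $H=H_a\oplus H_s$, where $H_a$ consists of the $f$ with $\nu_f\ll\mu_{\SN}$, and $H_s$ of those with $\nu_f\perp\mu_{\SN}$. Both subspaces are invariant. The next two propositions identify them when there is a wavelet frame.

\begin{proposition}\label{haar}
Suppose that $\pi$ has a wavelet frame, and let $P$ be as in proposition \ref{proj}. Then the representation on $H_a$ is equivalent to some $\pi_A$. If $d$ is the size of $A$, there is a module $V\subset H_a\cap PH$ with $D_V\equiv d$.
\end{proposition}

\begin{proof}
For $h_f\leq1$ let $f\otimes f=\sum_k\ip{\cdot}{T^kf}T^kf$. This is the operator with fibers $\ip{\cdot}{f(x)}f(x)$. It has norm at most $1$, and $\tau(Y(f\otimes f))=\ip{Yf}f$ for $Y$ commuting with $T$.

Choose a total sequence $(f_r)_{r\geq1}$ in $H_a$ with $\nu_{f_r}\leq\mu_{\SN}$. Then $h_{U^nf_r}\leq1$ for all $n$. Put
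$$X_n=\sum_r2^{-r}\,U^nf_r\otimes U^nf_r,\qquad c=\sum_r2^{-r}\|f_r\|^2.$$
We have $0\leq X_n\leq1$ and $\tau(X_n)=c$. Since $U^{-1}T^kU=T_{k/N}$, we also have
$$U^{-1}X_{n+1}U=\sum_{i=0}^{N-1}T_{i/N}X_nT_{i/N}^{-1}.$$
Let $\Gamma$ be the weak operator limit of a subsequence of the averages $\frac1n(X_1+\dots+X_n)$. It is positive, it commutes with $T$, and its range lies in $H_a$. Moreover $\tau(\Gamma)\leq c$ by Fatou's lemma, and
\begin{equation}\label{gamma}
U^{-1}\Gamma U=\sum_{i=0}^{N-1}\Gamma_i,\qquad\text{where }\Gamma_i=T_{i/N}\Gamma T_{i/N}^{-1}.
\end{equation}

Let $P'$ be the projection onto a module with integrable dimension function and with basis $(\varphi_a)$. Then $\tau(P'X)=\sum_a\ip{X\varphi_a}{\varphi_a}$ and $\sum_a\|\varphi_a\|^2<\infty$, so this functional is weakly continuous on bounded sets. Hence, along the chosen subsequence,
\begin{equation}\label{ces}
\tau(P'\Gamma)=\lim\frac1n\sum_{j=1}^n\sum_r2^{-r}\|P'U^jf_r\|^2.
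\end{equation}
By proposition \ref{proj} we can take $P'=P$, and we get $\tau(P\Gamma)=c$. Thus $\tau(\Gamma)=c$ and $\Gamma=P\Gamma P$. The closure $V$ of the range of $\Gamma$ is therefore a module contained in $H_a\cap PH$.

Now square \eqref{gamma} and take traces. By \eqref{scale},
$$N\tau(\Gamma^2)=N\tau(\Gamma^2)+\sum_{i\neq i'}\tau(\Gamma_i\Gamma_{i'}).$$
All terms are finite and nonnegative, so $\Gamma_i\Gamma_{i'}=0$ for $i\neq i'$. Then \eqref{gamma} shows that $U^{-1}V$ is the orthogonal sum of the $T_{i/N}V$. By induction,
\begin{equation}\label{tower}
U^{-n}V=\bigoplus_{i=0}^{N^n-1}T_{i/N^n}V.
\end{equation}
In particular $RD_V=D_V$, so $D_V$ is a finite constant $d$, and the spaces $U^{-n}V$ increase. Apply \eqref{ces} to the projection $P'$ onto $V$, for which $\tau(P'\Gamma)=c$. As $\|P'U^jf_r\|$ increases with $j$, it must tend to $\|f_r\|$. So $\bigcup_nU^{-n}V$ is dense in $H_a$.

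Let $\varphi_1,\dots,\varphi_d$ be a basis of $V$. By \eqref{tower}, the vectors $T_\lambda\varphi_a$, with $\lambda\in\bz[1/N]$ and $a\leq d$, form an orthonormal basis of $H_a$. We can thus identify $H_a$ with $L^2(\mu_{\SN};\bc^d)$ so that the $\varphi_a$ become the constant coordinate vectors, and $V$ becomes the space of functions of $z_0$. The relation $UgU^{-1}=g\circ S$ gives $U\xi=A\cdot(\xi\circ S)$, where $A$ has the columns $U\varphi_a$. These lie in $V$, so $A$ is a function of $z_0$. Since $U$ and $\xi\mapsto\xi\circ S$ are unitary, $A$ is unitary a.e.
\end{proof}

\begin{proposition}\label{sing}
If $\pi$ has a wavelet frame, then the representation on $H_s$ is transient.
\end{proposition}

\begin{proof}
The projections of the $\psi_i$ onto $H_s$ form a wavelet frame for $H_s$, so we may assume that $H=H_s$. Take $f$ such that $\nu=\nu_f$ is the spectral type. Put $h_n=h_{U^nf}$, and let $P$ and $\eta_n$ be as in proposition \ref{proj}. We use Hellinger integrals, as in Kakutani's theorem on product measures. Recall that the densities of the law of $z_n$ under a measure singular to $\mu_{\SN}$, evaluated at $z_n$, tend to $0$ a.e.\ for $\mu_{\SN}$ and to $\infty$ a.e.\ for the measure itself. In particular $h_n(z_n)\to\infty$ for $\nu$-a.e.\ $z$.

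Let $(\varphi_a)$ be a basis of $PH$, and put $g_L=\sum_ah_{U^L\varphi_a}$. This is the density of the law of $z_L$ under the finite singular measure $\sum_a\nu_{\varphi_a}$. So $g_L(z_L)\to0$ a.e.\ for $\mu_{\SN}$. As $\sqrt{g_L}$ is bounded in $L^2$, we get $\int\sqrt{g_L}\,d\mu\to0$. Fix $L$ such that
$$G=\{x\,|\,R^L\sqrt{g_L}(x)\leq1/4\}$$
has positive measure.

Write $U^nf=u+u'$ with $u=PU^nf$. Then $u(x)=\sum_ac_a(x)\varphi_a(x)$, with $\sum_a|c_a|^2\leq h_n$. By Cauchy--Schwarz, $h_{U^Lu}\leq(h_n\circ\sigma^L)\,g_L$. By Jensen's inequality and \eqref{corr},
$$R^L\sqrt{h_{U^Lu'}}\leq\sqrt{h_{u'}}=\eta_n\sqrt{h_n},\qquad R^L\sqrt{h_{n+L}}\leq\sqrt{h_n}.$$
Together with the triangle inequality in each fiber, these estimates give
\begin{equation}\label{hell}
2^{1_G}\,R^L\sqrt{h_{n+L}}\leq\sqrt{h_n}\quad\text{a.e.\ on }\{\eta_n\leq1/4\}.
\end{equation}

Fix $n_0$ and let
$$K=\{z\,|\,\eta_{nL}(z_{nL})\leq1/4\text{ and }h_{nL}(z_{nL})\geq1\text{ for all }n\geq n_0\}.$$
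As $n_0$ varies, these sets carry $\nu$. Define functions on $\bt$ by
$$\phi_{n_0}=1,\qquad\phi_{n+1}=\bigl(\phi_n\,2^{1_G}\,1_{\{\eta_{nL}\leq1/4\}}\bigr)\circ\sigma^L.$$
By \eqref{hell}, the integrals $\int\phi_n\sqrt{h_{nL}}\,d\mu$ do not increase with $n$. Hence the series $\sum_nn^{-2}\phi_n\sqrt{h_{nL}}$ converges a.e. On the other hand, for $x\in p_{nL}K$ we have
$$\phi_n(x)\sqrt{h_{nL}(x)}\geq2^{\#\{1\leq i\leq n-n_0\,|\,\sigma^{iL}x\in G\}}.$$
By Birkhoff's theorem for $\sigma^L$, the right side grows exponentially for a.e.\ $x$. So a.e.\ $x$ belongs to only finitely many of the sets $p_{nL}K$. Since $p_{nL+i}K\subset\sigma^{-i}(p_{nL}K)$, it follows that $\mu(\limsup_np_nK)=0$. Proposition \ref{crit} applies.
\end{proof}

\section{Wavelets and low-pass filters}\label{wav}

\begin{theorem}\label{main}
Let $\pi$ be a unitary representation of $BS(1,N)$ on a nonzero separable Hilbert space, and let $p\geq1$ be an integer. The following are equivalent:
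\begin{enumerate}
\item $\pi$ has a wavelet frame with $p$ generators;
\item $\pi$ has an orthonormal wavelet with $p$ generators;
\item $\pi$ is equivalent to $\pi_A\oplus\rho$, where $A$ has size $d\geq0$, the operator $\pi_A(u)$ has no eigenvector, $\rho$ is transient or zero, and
$$p\geq(N-1)d+w(\rho).$$
\end{enumerate}
\end{theorem}

The splitting in (iii) is necessarily $H=H_a\oplus H_s$, by proposition \ref{crit}. The construction of the wavelet needs two lemmas. The first is a Schr\"oder--Bernstein argument of the kind used to produce wavelet sets (compare \cite{DLS}).

\begin{lemma}\label{exchange}
Suppose that $T$ has absolutely continuous spectrum, and that $W\neq0$ is a module with $H=\bigoplus_{j\in\bz}U^jW$ and $D_W\leq p$. Then there is an orthonormal wavelet with $p$ generators.
\end{lemma}

\begin{proof}
Let $\mathcal Y=\bt\times\{1,\dots,p\}$ and $\mathcal X=\{(y,a)\in\mathcal Y\,|\,a\leq D_W(y)\}$. Choose pairwise disjoint sets $Y_{i,r}\subset\{D_W\geq1\}$ of positive measure, for $i\leq p$ and $r\geq1$. Choose $n_{i,r}$ with $\mu(\sigma^{n_{i,r}}Y_{i,r})>1-1/r$.

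For a.e.\ $x$ and every $i$ there is a least $r$ such that $x\in\sigma^{n_{i,r}}Y_{i,r}$. Put $g(x,i)=(y,1)$, where $y$ is the point of least argument in $Y_{i,r}$ with $\sigma^{n_{i,r}}y=x$. After deleting from $\bt$ a null set invariant under $\sigma$ and $\sigma^{-1}$, this defines a measurable injection $g:\mathcal Y\to\mathcal X$. Let $\tilde g$ be equal to $g$ on $\bigcup_{s\geq0}g^s(\mathcal Y\setminus\mathcal X)$, and to the identity elsewhere. Then $\tilde g$ is a bijection of $\mathcal Y$ onto $\mathcal X$. If $\tilde g(x,i)=(y,a)$, then $\sigma^ny=x$ for some $n=n(x,i)\geq0$, which we choose measurably.

Let $\mathcal X_n$ be the image under $\tilde g$ of the set where $n(x,i)=n$. Let $(\varphi_a)$ be a basis of $W$, and let $W_n$ be the module whose fiber at $y$ is spanned by the $\varphi_a(y)$ with $(y,a)\in\mathcal X_n$. Then $W=\bigoplus_nW_n$. So the module $W'=\bigoplus_nU^{-n}W_n$ also satisfies $H=\bigoplus_jU^jW'$. By \eqref{scale},
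$$D_{W'}(x)=\sum_n\#\{(y,a)\in\mathcal X_n\,|\,\sigma^ny=x\}=p.$$
A basis of $W'$ is the required wavelet.
\end{proof}

Call a module $V$ a \emph{core} if $V\subset U^{-1}V$, the union of the $U^{-n}V$ is dense, and the intersection of the $U^nV$ is $\{0\}$. If $V$ is a core with $D_V$ finite, then $W=U^{-1}V\ominus V$ satisfies
\begin{equation}\label{core}
H=\bigoplus_{j\in\bz}U^jW,\qquad D_W=NRD_V-D_V.
\end{equation}

\begin{lemma}\label{construct}
Let $\rho$ be transient, and let $D$ and $q$ be as in definition \ref{width}. Then $\rho$ has a core $V$ with $D_V\leq D$ and $NRD_V\leq D_V+q$.
\end{lemma}

\begin{proof}
Let $C$ be a set of positive measure avoided by $\nu$, and let $F=F(C)$. By multiplicity theory, $E(F)H=\bigoplus_{i\geq1}Z_i$, where $Z_i$ is cyclic for $E$ and has the spectral type of $\nu$ restricted to $F\cap\{\kappa\geq i\}$. Put $H_i=\bigoplus_jU^jZ_i$. Then $H=\bigoplus_iH_i$, and $H_i$ carries a subrepresentation of multiplicity one whose spectral type is $\nu$ restricted to $\{\kappa\geq i\}$.

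By \eqref{wcond}, this measure avoids $C_i=C\cup\{D<i\}$. Let $f_i$ be a cyclic vector for $E$ in $E(F(C_i))H_i$. For $j\geq0$, the vector $U^jf_i$ is supported on $S^{-j}F(C_i)$, so $(U^jf_i)(x)=0$ outside $B_j(C_i)$. These sets are disjoint and contained in $\{D\geq i\}$. Hence the module generated by the $U^jf_i$, $j\geq0$, has dimension function at most $1_{\{D\geq i\}}$.

Let $V^0$ be the sum of these modules over $i$. Then $D_{V^0}\leq D$ and $UV^0\subset V^0$. The union of the $U^{-n}V^0$ contains all the vectors $T_\lambda U^jf_i$, with $\lambda\in\bz[1/N]$ and $j\in\bz$, so it is dense.

We now enlarge $V^0$. Suppose that $V^r\subset U^{-1}V^r$ is a module with dimension function $D_r\leq D$. Put
$$D_{r+1}=\max(D_r,\,NRD_r-q).$$
Since $D_r\leq D_{r+1}\leq NRD_r$, there is a module $V^{r+1}$ between $V^r$ and $U^{-1}V^r$ with dimension function $D_{r+1}$. It satisfies $V^{r+1}\subset U^{-1}V^{r+1}$, and $D_{r+1}\leq D$ by \eqref{wcond}. Let $V$ be the closure of $\bigcup_rV^r$. Then $V\subset U^{-1}V$, and $D_V=\lim D_r$ satisfies $D_V\leq D$ and $NRD_V-q\leq D_V$.

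It remains to check the intersection. Let $(\varphi_a)$ be a basis of $V$, so that $\sum_a\|\varphi_a\|^2\leq\int D\,d\mu<\infty$. Take $f\in E(S^jF)H$ with $h_f\leq1$; such vectors are total in $H$. The vector $U^{-n}f$ is supported on $S^{n+j}F$, and $h_{U^{-n}f}=R^nh_f\leq1$. So the projection of $f$ onto $U^nV$ has squared norm
$$\sum_a\int|h_{U^{-n}f,\varphi_a}|^2\,d\mu\leq\sum_a\nu_{\varphi_a}(S^{n+j}F).$$
The sets $S^{n+j}F$ are disjoint, so this tends to $0$. Hence $\bigcap_nU^nV=\{0\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Clearly (ii) implies (i).

Assume (i). Lemma \ref{ac} and propositions \ref{haar} and \ref{sing} give everything in (iii) except the inequality. Let $P$ and $D$ be as in proposition \ref{proj}, and let $V$ be as in proposition \ref{haar}. Put $D'=D-d$ and $q=p-(N-1)d$. Then $D'\geq0$ is integrable and $NRD'\leq D'+q$. Integrating, we see that $q\geq0$.

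Let $\nu$ and $\kappa$ refer to $H_s$, and take $r\geq1$ with $\nu(\kappa\geq r)>0$. There are $f_1,\dots,f_r\in H_s$ with
$$\ip{E(\cdot)f_a}{f_b}=\delta_{ab}\,\nu(\,\cdot\,\cap\{\kappa\geq r\}).$$
For a.e.\ $z$ in $\{\kappa\geq r\}$, the vectors $(U^nf_a)(z_n)$ are nonzero, mutually orthogonal, and orthogonal to $V(z_n)$. By proposition \ref{proj}(iii), $P(z_n)$ is injective on their span for large $n$. It maps this span into the orthogonal complement of $V(z_n)$, because $V\subset PH$. Thus $D(z_n)\geq d+r$ for large $n$. So $D'$ satisfies \eqref{wcond}, and $w(\rho)\leq q$.

Assume (iii). In the space of $\pi_A$, let $V$ be the module of functions of $z_0$. Then $U^{-n}V$ consists of the functions of $z_n$, so these spaces increase and have dense union. Their intersection over $n\in\bz$ is trivial, by the following special case of the purity criterion of \cite{BFMP1}. Let $V_\infty=\bigcap_nU^nV$. For $\xi,\xi'\in V_\infty$, unitarity of $A$ shows that $\ip{\xi(x)}{\xi'(x)}$ is a function of $\sigma^nx$ for every $n$, hence a constant. So an orthonormal family in $V_\infty$ is pointwise orthonormal in $\bc^d$, and $\dim V_\infty\leq d$. As $UV_\infty=V_\infty$ and there is no eigenvector, $V_\infty=\{0\}$.

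Thus $V$ is a core for $\pi_A$ with $D_V\equiv d$. Add to it the core for $\rho$ given by lemma \ref{construct} with $q=w(\rho)$. By \eqref{core} we obtain a module $W$ with $H=\bigoplus_jU^jW$ and $D_W\leq(N-1)d+w(\rho)\leq p$. Lemma \ref{exchange} gives (ii).
\end{proof}

By \eqref{wbound} and proposition \ref{crit}, the existence criterion simplifies when the multiplicity is bounded.

\begin{corollary}\label{bounded}
Suppose that $H\neq0$, that $T$ has absolutely continuous spectrum, that $\nu\perp\mu_{\SN}$, and that $\kappa\leq k<\infty$. Let $h_n$ be the density of the law of $z_n$ under $\nu$. Then $\pi$ has a wavelet frame if and only if $\sum_n1/h_n(z_n)<\infty$ for $\nu$-a.e.\ $z$. In that case it has an orthonormal wavelet with $(N-1)k$ generators.
\end{corollary}

We turn to filters. If $|m_0|\equiv1$, the wavelet representation is $\pi_A$ with $A=m_0$. The other filters are described by the next theorem. The transience in (i)$\Rightarrow$(iii) is the argument of \cite{DS,DJS}. For the converse we solve a scaling equation along the orbits of $S$, as is done for $L^2(\br)^p$ in \cite[Theorem 5.4]{Dut}.

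\begin{theorem}\label{filters}
For a nonzero representation $\pi$ the following are equivalent:
\begin{enumerate}
\item $\pi$ is a wavelet representation of a QMF filter with $|m_0|\not\equiv1$;
\item the same holds with $m_0>0$ a.e.;
\item $\pi$ is transient and $\kappa\equiv1$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (ii) implies (i). Assume (i), and let $\varphi$ be the scaling vector. As in lemma \ref{ac}, $T$ has absolutely continuous spectrum. We have
$$h_{U^n\varphi}=\prod_{i=0}^{n-1}|m_0\circ\sigma^i|^2,$$
and $\int\log|m_0|\,d\mu\in[-\infty,0)$ by Jensen's inequality. By Birkhoff's theorem, $\sum_nh_{U^n\varphi}$ is finite a.e. So it is bounded on some set $C$ of positive measure. By Borel--Cantelli, $\nu_\varphi$ avoids $C$. The set of $z$ with $z_n\notin C$ for all large $n$ is $S$-invariant. Its spectral projection commutes with $\pi$ and fixes $\varphi$, so it is the identity. Hence $\pi$ is transient.

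Since $U^{-n}\varphi=m_0(z_{n+1})U^{-n-1}\varphi$, the cyclic subspaces for $E$ generated by the vectors $U^{-n}\varphi$ increase with $n$. Their union is dense, so $\kappa\equiv1$.

Assume (iii). Let $\nu$ avoid $C$, with $\mu(C)>0$, and let $f$ be a cyclic vector for $E$ in $E(F(C))H$. Define $b=2$ outside $C$ and $b=\epsilon$ on $C$, where $\epsilon>0$ is so small that $\int\log b\,d\mu<0$. Define positive functions $c_j$ on $\SN$ by
$$c_0=1,\qquad c_{j-1}(z)=b(z_j)c_j(z),\quad(j\in\bz).$$
For $\nu$-a.e.\ $z$, $c_j(z)$ decays exponentially as $j\to+\infty$, because $\nu$ avoids $C$. It also decays exponentially as $j\to-\infty$, by Birkhoff's theorem. So $c=(\sum_jc_j^2)^{1/2}$ is finite a.e., and the orthogonal series
$$\xi=\sum_{j\in\bz}U^j\Bigl(\frac{c_j}{c}f\Bigr)$$
converges. The vector $\xi$ is cyclic for $E$. From $b(T)U^j=U^jb(z_j)$ we get $U\xi=b(T)\xi$.

The set of $z$ with $h_\xi(z_0)=0$ is $\nu$-null, and so are all its translates by $S$. By ergodicity of $\sigma$, $h_\xi>0$ a.e. Put
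$$\varphi=h_\xi^{-1/2}(T)\xi,\qquad m_0=b\,\Bigl(\frac{h_\xi}{h_\xi\circ\sigma}\Bigr)^{1/2}.$$
Then $\varphi$ is cyclic, $h_\varphi=1$, and $U\varphi=m_0(T)\varphi$. By \eqref{corr}, $R|m_0|^2=1$, so $m_0$ is a positive QMF filter. If $m_0\equiv1$, then $\nu_\varphi=\mu_{\SN}$, which is not transient. This proves (ii).
\end{proof}

Every finite quasi-invariant measure $\nu$ is the spectral type of the representation $T\xi=z_0\xi$, $U\xi=(d(\nu\circ S)/d\nu)^{1/2}\,\xi\circ S$ on $L^2(\nu)$, which has multiplicity one. So we obtain the exact range of the construction in theorem \ref{dut}.

\begin{corollary}
A quasi-invariant probability measure on $\SN$ is equivalent to $\nu_{m_0}$ for some non-singular QMF filter $m_0$ if and only if it is transient or equivalent to $\mu_{\SN}$.
\end{corollary}

\section{Examples}\label{ex}

\subsection{Sums of copies of $L^2(\br)$}

The spectral type of $L^2(\br)$ is carried by the line $\{(e^{-2\pi\mathrm{i}x/N^n})_n\,|\,x\in\br\}$. For the twisted sums of \cite{BDP}, it is carried by finitely many translates of this line \cite[Section 5.1]{Dut}. The next proposition therefore applies to these representations, to their countable direct sums, and to all subrepresentations of such sums.

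\begin{proposition}\label{atomic}
Let $\rho\neq0$ be a representation in which $T$ has absolutely continuous spectrum. Suppose that $\nu$ is carried by countably many Borel sets on which $p_0$ is injective. Then $\rho$ is transient and $w(\rho)=1$, whatever the multiplicity. In particular $\rho$ has a single orthonormal wavelet.
\end{proposition}

\begin{proof}
If $p_0$ is injective on $K$, then $NR1_{p_nK}=1_{p_{n-1}K}$ for $n\geq1$. So $\mu(p_nK)\leq N^{-n}$, and $\rho$ is transient. Let $\nu$ avoid $C$, with $\mu(C)>0$. Cover almost all of $F(C)$ by such sets $K_1,K_2,\ldots\subset F(C)$, listing each of them infinitely often. The function
$$D=\sum_{r\geq1}\sum_{n\geq r}1_{p_nK_r}$$
is integrable, and $NRD=D+\sum_r1_{p_{r-1}K_r}$. The sets $p_{r-1}K_r\subset B_{r-1}(C)$ are disjoint, so $NRD\leq D+1$. For $z\in\bigcup_rK_r$ we have $D(z_n)\geq\#\{r\leq n\,|\,z\in K_r\}\to\infty$. The property $D(z_n)\to\infty$ is $S$-invariant, so it holds a.e.
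\end{proof}

\subsection{Filters without cycles and fractal spaces}

An \emph{$m_0$-cycle} is a periodic orbit of $\sigma$ on which $|m_0|=\sqrt N$. For a Lipschitz QMF filter with finitely many zeros and at least one $m_0$-cycle, proposition \ref{atomic} applies, by \cite[Proposition 5.3]{Dut}. When there is no cycle, the upper bound \eqref{wbound} is attained.

\begin{proposition}\label{nocycle}
Let $m_0$ be a continuous QMF filter with finitely many zeros, with no $m_0$-cycle, and with $|m_0|\not\equiv1$. Let $\rho$ be the sum of $k$ copies of its wavelet representation, $1\leq k\leq\infty$. Then $w(\rho)=(N-1)k$.
\end{proposition}

\begin{proof}
By theorem \ref{filters}, $\rho$ is transient. Let $D$ and $q$ be as in definition \ref{width}. We must show that $k<\infty$ and $q\geq(N-1)k$. Put $W=|m_0|^2/N$, and write $\bp$ for $\nu_{m_0}$ and $\be$ for the corresponding expectation.

If $W(y)=1$, then $W$ vanishes at the other roots of $\sigma(y)$. So the set $\{W=1\}$ is finite. It contains no cycle, so for some $L$ the continuous function $\prod_{i<L}W\circ\sigma^i$ has a maximum $\gamma<1$. Thus all $L$-step transition probabilities of the chain $(z_n)$ are at most $\gamma$. We draw two conclusions.

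First, iterating \eqref{wcond} gives $\sum_{\sigma^Ly=x}D(y)\leq D(x)+qN^L$. Hence
$$\be D(z_{n+L})\leq\gamma\bigl(\be D(z_n)+qN^L\bigr).$$
Each $\be D(z_n)$ is finite, because the law of $z_n$ has a bounded density. So these expectations are bounded.

Second, an arc of length less than $N^{-rL}$ contains at most one point of each fiber of $\sigma^{rL}$. So $z_n$ lies in it with probability at most $\gamma^r$ when $n\geq rL$. The sets $Z_\epsilon=\{x\,|\,\min_{y^N=x}W(y)<\epsilon\}$ lie in arbitrarily small neighborhoods of a finite set as $\epsilon\to0$. Therefore
\begin{equation}\label{bad}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\bp(z_n\in Z_\epsilon)=0.
\end{equation}

Put $a_s=\limsup_n\bp(D(z_n)\leq s)$. By the first conclusion there is a least integer $s$ with $a_s>0$. Since $\liminf D(z_n)\geq k$ a.s., we have $s\geq k$; in particular $k<\infty$. Suppose that $q<(N-1)s$. If $D(x)\leq s$, then $\sum_{y^N=x}D(y)<Ns$, so some root $y$ has $D(y)\leq s-1$. Hence
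$$\bp(D(z_{n+1})\leq s-1)\geq\epsilon\bigl(\bp(D(z_n)\leq s)-\bp(z_n\in Z_\epsilon)\bigr).$$
Taking $\epsilon$ small and using \eqref{bad}, we get $a_{s-1}>0$, a contradiction.
\end{proof}

Let $\mathcal D\subset\{0,\dots,N-1\}$ with $2\leq|\mathcal D|<N$. Dutkay and Jorgensen \cite{DJ} realized the wavelet representation of
$$m_0(x)=|\mathcal D|^{-1/2}\sum_{a\in\mathcal D}x^a$$
on the $L^2$ space of a Hausdorff measure. The scaling vector is the characteristic function of the self-similar set with digits in $\mathcal D$. Here $|m_0|^2\leq|\mathcal D|<N$, so there is no $m_0$-cycle. Proposition \ref{nocycle} and theorem \ref{main} give the following result.

\begin{corollary}\label{cantor}
These representations have an orthonormal wavelet, or a wavelet frame, with $p$ generators if and only if $p\geq N-1$. In particular, the representation associated to the middle third Cantor set ($N=3$, $\mathcal D=\{0,2\}$) has no single wavelet, and no wavelet frame with one generator.
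\end{corollary}

\subsection{Representations without wavelets}

By \cite[Theorem 2.1]{Dut}, a representation with an orthonormal wavelet is weakly equivalent to the regular representation. The regular representation itself has spectral type $\mu_{\SN}$ and $\kappa\equiv\infty$, so by theorem \ref{main} it has no wavelet frame. The next example shows that a fundamental domain and multiplicity one are not sufficient either.

\begin{example}
Let $\omega_n(z)$ be the first base $N$ digit of $\arg(z_n)/2\pi\in[0,1)$. Then $(z_0,\omega_1,\omega_2,\dots)$ are coordinates on $\SN$. Fix an infinite set $J$ of positive integers whose gaps tend to infinity. Let $\nu_0$ be the product measure under which $z_0$ has law $\mu$, $\omega_n=0$ for $n\in J$, and the other digits are uniform. Let $\pi$ be the representation on $L^2(\nu)$, where
$$\nu=\sum_{j\in\bz}2^{-|j|}\,\nu_0\circ S^j.$$

The set $K=\{z\,|\,\omega_n(z)=0\text{ for all }n\in J\}$ carries $\nu_0$ and is $\mu_{\SN}$-null. For $j\neq0$ the set $(J+j)\setminus J$ is infinite, so $\nu_0(S^jK)=0$. Thus $K\setminus\bigcup_{j\neq0}S^jK$ is a fundamental domain. Hence $\pi$ is a direct integral of the irreducible representations on $l^2(\bz)$ from \cite[Example 3.5]{Dut}, as are the wavelet representations in \cite{DJS}.

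The measure $\nu$ is transient if and only if $\nu_0$ is, and for $\nu_0$ we have $h_n(z_n)=N^{\#(J\cap[1,n])}$ a.e. By corollary \ref{bounded} and proposition \ref{crit}, $\pi$ has a wavelet frame if and only if
$$\sum_{n\geq1}N^{-\#(J\cap[1,n])}<\infty.$$
For $J=\{1,4,9,\dots\}$ the series converges, and $\pi$ comes from a QMF filter. For $J=\{1,N,N^2,\dots\}$ it diverges, and $\pi$ has no wavelet frame with finitely many generators.
\end{example}

\end{document}
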